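\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\bX}{\mathbf X}
\newcommand{\bU}{\mathbf U}
\newcommand{\ubar}{\overline{\mathbf u}}
\newcommand{\al}{\alpha}
\newcommand{\bet}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\rr}{\mathbb R}
\newcommand{\D}{\,\mathrm d}
\newcommand{\sD}{\mathsf D}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step \##1. #2}.}
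\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Sharp flocking conditions for multi-species]{Heavy links:\\ sharp flocking conditions for multi-species alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large-time behavior of multi-species alignment hydrodynamics. He and Tadmor proved that smooth solutions flock if the Fiedler number $\lambda(r)$ of the communication array at distance $r$ is $\gtrsim(1+r)^{-\theta}$ with $\theta<1$. We show that finitely many species align in the mean, for all data, \emph{if and only if} the pairs with non-integrable kernels form a connected graph. Uniform exponential flocking follows under an additional condition on the degrees, and in particular whenever $\int^\infty\lambda=\infty$, which includes $\theta=1$. For infinitely many species the condition $\int^\infty\lambda=\infty$ still gives uniform flocking in one dimension, but fails to do so in every higher dimension. There the right condition is $\limsup_{R\to\infty}(\log R)^{-1}\int_0^R\lambda=\infty$, and we construct a global strong solution which shows that the logarithm is optimal.
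\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Flocking of multi-species --- statement of main results}

\subsection{The multi-species alignment model}
We consider a crowd made of at least two species, indexed by a finite or countable set $\I$. Their densities and velocities are governed by the system introduced in \cite{HT21},
\begin{equation}\label{eq:hydro}
\left\{
\begin{aligned}
&\partial_t\rho_\al+\nabla\cdot(\rho_\al\bu_\al)=0,\\
&\partial_t(\rho_\al\bu_\al)+\nabla\cdot(\rho_\al\bu_\al\otimes\bu_\al)
=\sum_{\bet\in\I}\int_{\rr^d}\phi_{\al\bet}(|\bx-\by|)\big(\bu_\bet(\by)-\bu_\al(\bx)\big)\rho_\al(\bx)\rho_\bet(\by)\D\by .
\end{aligned}\right.
\end{equation}
The masses $M_\al=\int\rho_\al>0$ have a finite sum $M$. The communication array $\Phi(r)=\{\phi_{\al\bet}(r)\}$ consists of non-increasing kernels $\phi_{\al\bet}=\phi_{\bet\al}\geq0$, and we assume
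\begin{equation}\label{eq:bounds}
C_\phi:=\sup_{\al\neq\bet}\phi_{\al\bet}(0)<\infty,\qquad K:=\sup_\al\sum_\bet\phi_{\al\bet}(0)M_\bet<\infty .
\end{equation}
Both bounds follow from the uniform bound on the kernels used in \cite{HT21}.

A \emph{strong solution} is a global solution with $(\rho_\al,\bu_\al)\in(L^\infty\cap L^1_+)\times W^{1,\infty}$, for which $\bigcup_\al\operatorname{supp}\rho_\al$ is bounded and the velocities on the supports are bounded uniformly in $\al$, all locally uniformly in time. Let $D(t)$ be the diameter of $\bigcup_\al\operatorname{supp}\rho_\al(t,\cdot)$ and let $\ubar=\frac1M\sum_\al\int\rho_\al\bu_\al$ be the conserved mean velocity. We measure the fluctuations by
\[
E(t)=\Big(\frac1M\sum_\al\int|\bu_\al-\ubar|^2\rho_\al\D\bx\Big)^{1/2},\qquad
V(t)=\sup_\al\sup_{\operatorname{supp}\rho_\al}|\bu_\al-\ubar| ,
\]
and write $D_0,E_0,V_0$ for the initial values. The solution \emph{flocks in the mean} if $E(t)\to0$. It \emph{flocks uniformly} if $D(t)$ is bounded and $V(t)\to0$ exponentially fast.

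The connectivity of a symmetric array $A\geq0$ is measured by the Fiedler number of its weighted graph Laplacian,
\[
\lambda_2(A):=\inf\Big\{\frac12\sum_{\al,\bet}A_{\al\bet}|y_\al-y_\bet|^2M_\al M_\bet\ \Big|\ \sum_\al M_\al y_\al=0,\ \sum_\al M_\al y_\al^2=1\Big\}.
\]
We abbreviate
\[
\lambda(r):=\lambda_2(\Phi(r)),\qquad \Lambda(R):=\int_0^R\lambda(r)\D r,\qquad \zeta:=1-\frac{\max_\al M_\al}{M}>0 .
\]

\subsection{Heavy links decide flocking}
A single species flocks whenever its kernel is non-integrable \cite{HL09,TT14}. For multi-species, He and Tadmor \cite[Theorem 1.1]{HT21} proved uniform flocking under the condition
\begin{equation}\label{eq:HT}
\lambda(r)\gtrsim(1+r)^{-\theta},\qquad\theta<1 .
\end{equation}
Their energy estimate also gives flocking in the mean when $\Lambda(\infty)=\infty$. Lu and Tadmor \cite{LT23} extended the theory to hydrodynamics with pressure; in the pressureless case their condition is again \eqref{eq:HT}. For finitely many agents that share one kernel on a fixed connected graph, non-integrability suffices \cite{Cot22}, but that bound degenerates with the smallest mass of an agent and does not pass to the large-crowd limit.

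Condition \eqref{eq:HT} requires all parts of the network to be strong at the same distance. Our first result shows that this is unnecessary. We say that two species $\al\neq\bet$ are joined by a \emph{heavy link} if $\int_0^\infty\phi_{\al\bet}(r)\D r=\infty$. The heavy links form the \emph{heavy graph} on $\I$.

\begin{thm}[{\bf Flocking and the heavy graph}]\label{thm:heavy}\mbox{}
\begin{enumerate}[\rm(a)]
\item If the heavy graph is connected, then every strong solution flocks in the mean. Moreover, the relative velocity of almost every pair of particles is integrable on $[0,\infty)$, so their relative position converges.
\item Let $\I$ be finite and let the heavy graph be connected. If $d=1$, or if
\begin{equation}\label{eq:degree}
\int_0^\infty\min_\al\sum_{\bet\in\I}\phi_{\al\bet}(r)M_\bet\D r=\infty ,
\end{equation}
then every strong solution flocks uniformly.
\item Let $\I$ be finite and let the kernels $\phi_{\al\bet}(|\bx|)$ be $C^1$ with bounded gradients. If the heavy graph is disconnected, then for any prescribed masses there is a strong solution which does not flock in the mean.
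\end{enumerate}
\end{thm}

\begin{exm}
Put $r_k=2^{k^2}$. Let $\phi=1/r_{2k}$ on $[r_{2k-2},r_{2k})$ and $\psi=1/r_{2k+1}$ on $[r_{2k-1},r_{2k+1})$ for $k\geq1$, with $\phi=\psi=1$ on the remaining initial intervals. Both kernels are non-integrable, while $\min\{\phi,\psi\}$ is integrable. Take four species with $\phi_{12}=\phi_{34}=\phi$, $\phi_{23}=\psi$ and no other interactions. Then $\lambda\lesssim\min\{\phi,\psi\}$, so $\Lambda(\infty)<\infty$. Nevertheless, every strong solution flocks uniformly by Theorem \ref{thm:heavy}(b).
\end{exm}

\begin{rmk}[{\bf Agent-based dynamics}]
Our flocking proofs use only the particle paths \eqref{eq:lag}, so they apply to the multi-species Cucker--Smale system as well. With finitely many agents, ``almost every pair'' means every pair, and a connected heavy graph gives uniform flocking without \eqref{eq:degree}. That special case can also be derived from the theory of cut-balanced consensus \cite{HTs13}. The continuum case is different: in symmetric consensus dynamics of a continuum of agents, individual states need not converge at all \cite{HO16}.
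\end{rmk}

\subsection{Any number of species --- a logarithmic threshold}
Our next result is quantitative and allows infinitely many species. Set $\|\Phi(r)\|:=\sup_{\al\neq\bet}\phi_{\al\bet}(r)$ and, whenever $\lambda(R)>0$,
\[
Q(R):=\min\Big\{\frac{M}{\inf_\al M_\al},\ \sup_{r\leq R}\frac{M\|\Phi(r)\|}{\zeta\lambda(r)}\Big\}\in[1,\infty).
\]

\begin{thm}[{\bf Logarithmic criterion for uniform flocking}]\label{thm:log}
Consider a strong solution of \eqref{eq:hydro}. Assume that for some $R>D_0$ with $\lambda(R)>0$,
\begin{equation}\label{eq:crit}
\zeta\int_{D_0}^R\lambda(r)\D r>\big(4+\log Q(R)\big)V_0 .
\end{equation}
Then $D(t)\leq R$ for all $t$, and with $\nu=\zeta\lambda(R)$,
\begin{equation}\label{eq:rates}
E(t)\leq e^{-\nu t}E_0,\qquad V(t)\leq\sqrt{Q(R)}\,(1+\nu t)e^{-\nu t}V_0 .
\end{equation}
In particular, every strong solution flocks uniformly in each of the following cases:
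\begin{enumerate}[\rm(i)]
\item $\Lambda(\infty)=\infty$, and either $\I$ is finite or $\|\Phi(r)\|\lesssim\lambda(r)$;
\item $\displaystyle\limsup_{R\to\infty}\frac{\Lambda(R)}{\log R}=\infty$.
\end{enumerate}
\end{thm}

Case (i) contains the endpoint $\theta=1$ for finitely many species. Case (ii) contains \eqref{eq:HT}, and more generally every array with $r\lambda(r)\to\infty$.

It is natural to expect that $\Lambda(\infty)=\infty$ alone is always enough. This is true in one dimension, where even less is needed. Let $\Psi(R):=\int_0^R\Phi(r)\D r$ be the integrated array, and note that $\lambda_2(\Psi(R))\geq\Lambda(R)$.

\begin{thm}[{\bf One-dimensional dynamics}]\label{thm:1D}
Let $d=1$, with $\I$ finite or infinite. If $\lambda_2(\Psi(R))\to\infty$ as $R\to\infty$, then every strong solution flocks uniformly.
\end{thm}

In higher dimensions the expectation is false, and case (ii) cannot be relaxed to a positive upper limit.

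\begin{thm}[{\bf The logarithm is optimal}]\label{thm:counter}
Let $d\geq2$. There exist countably many species, with smooth kernels satisfying \eqref{eq:bounds}, a connected heavy graph and
\[
\limsup_{R\to\infty}\frac{\Lambda(R)}{\log R}>0,
\]
and a strong solution of \eqref{eq:hydro} for which $\sup_tD(t)=\infty$ and $V(t)\geq1$ for all $t$.
\end{thm}

\begin{rmk}[{\bf What is not settled}]
Two questions remain open for $d\geq2$. First, we do not know whether \eqref{eq:degree} can be dropped from Theorem \ref{thm:heavy}(b). It is automatic if any two heavy kernels are comparable, in the sense that one is bounded by a multiple of the other. Second, for infinitely many species with $\lambda(r)\geq c/(1+r)$, the proof of Theorem \ref{thm:log} gives uniform flocking when $V_0<\zeta c$. Our counterexample is lacunary and does not decide this pointwise condition for large data. We also point out that the example has $\phi_{\al\al}=1/M_\al$, so that each species aligns with itself at unit rate. This is allowed by \eqref{eq:bounds}, but it is not a uniform bound on the diagonal kernels.
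\end{rmk}

Section \ref{sec:paths} collects estimates along particle paths. Section \ref{sec:length} contains the length estimate behind Theorem \ref{thm:heavy}(a). In Section \ref{sec:uniform} we prove the uniform flocking statements: Theorems \ref{thm:log}, \ref{thm:1D} and \ref{thm:heavy}(b). Theorem \ref{thm:heavy}(c) is proved in Section \ref{sec:necessity}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

\section{Particle paths and weighted fluctuations}\label{sec:paths}

Let $\Omega$ be the disjoint union of the initial supports $\Omega_\al$, equipped with the measure $\mu$ which equals $\rho_\al(0,\bx)\D\bx$ on $\Omega_\al$. After discarding a null set of labels $a\in\Omega$, the particle paths of a strong solution satisfy
\begin{equation}\label{eq:lag}
\dot\bx_a=\bv_a,\qquad\dot\bv_a=\int\phi_{ab}\,(\bv_b-\bv_a)\D\mu(b),
\end{equation}
where $\phi_{ab}=\phi_{\al\bet}(|\bx_a-\bx_b|)$ for $a\in\Omega_\al$, $b\in\Omega_\bet$. Conversely, a solution of \eqref{eq:lag} with bounded initial densities defines a strong solution if, on each $\Omega_\al$ and locally uniformly in time, $a\mapsto\bx_a$ is bi-Lipschitz and $a\mapsto\bv_a$ is Lipschitz.

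We recall the weighted Poincar\'e inequalities of \cite[Section 3]{HT21}. Let $A\geq0$ be a symmetric array with bounded degrees $\deg_\al(A):=\sum_{\bet\neq\al}A_{\al\bet}M_\bet$. Then, for $f\in L^2(\mu)$ with mean $\overline f$,
\begin{equation}\label{eq:poincare}
\deg_\al(A)\geq\zeta\lambda_2(A),\qquad
\frac12\sum_{\al\neq\bet}A_{\al\bet}\iint_{\Omega_\al\times\Omega_\bet}|f_a-f_b|^2\D\mu\D\mu\geq\zeta\lambda_2(A)\int|f-\overline f|^2\D\mu .
\end{equation}
For the first bound, test $\lambda_2(A)$ with the centered indicator of $\al$. For the second, let $\overline f_\al$ be the mean over $\Omega_\al$. The left side equals $\sum_\al\deg_\al(A)\int_{\Omega_\al}|f-\overline f_\al|^2+\frac12\sum A_{\al\bet}|\overline f_\al-\overline f_\bet|^2M_\al M_\bet$, and the claim follows.

We use the maximum principle in the following form. Let $z_a(t)$ be bounded and Lipschitz in $t$, uniformly in $a$ on bounded time intervals, and put $Z=\sup_az_a$. Then
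\begin{equation}\label{eq:max}
\dot z_a\leq\int\phi_{ab}(z_b-z_a)\D\mu(b)+f(t),\quad\int\phi_{ab}(z_b-Z)\D\mu(b)\leq g(t)\quad\forall a
\quad\Longrightarrow\quad\dot Z\leq f+g
\end{equation}
almost everywhere. Indeed, $\dot z_a+Kz_a\leq KZ+f+g$. Integrate this over $[t,t+h]$, take the supremum over $a$, and let $h\downarrow0$. In particular, velocities stay in the closed convex hull of their earlier values, and $V$ is non-increasing.

\begin{lem}[{\bf Decay of fluctuations}]\label{lem:decay}
Let $\lambda(R)>0$ and $Q=Q(R)$. Assume that $D(t)\leq\sD(t)\leq R$ on $[0,T]$, with $\sD$ continuous, and set $\tau(t)=\zeta\int_0^t\lambda(\sD(s))\D s$. Then on $[0,T]$,
\[
E\leq E_0e^{-\tau},\qquad V\leq V_0\,h\big(\tau-\tfrac12\log Q\big),\qquad
h(s):=\begin{cases}1,&s\leq0,\\(1+s)e^{-s},&s\geq0.\end{cases}
\]
\end{lem}

\begin{proof}
The identity $M\frac{\mathrm d}{\mathrm dt}E^2=-\iint\phi_{ab}|\bv_a-\bv_b|^2$ and \eqref{eq:poincare} give the first bound. Next, let $z_a=|\bv_a-\ubar|$, let $\overline z_\bet$ be its mean over $\Omega_\bet$, and write $\deg_\al=\deg_\al(\Phi(\sD))\geq\dot\tau$. We have $\overline z_\bet\leq(M/M_\bet)^{1/2}E$. By Cauchy--Schwarz we also have
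\[
\sum_{\bet\neq\al}\phi_{\al\bet}(\sD)M_\bet\overline z_\bet\leq\big(\deg_\al\cdot M\|\Phi(\sD)\|\big)^{1/2}E\leq\deg_\al\cdot\Big(\frac{M\|\Phi(\sD)\|}{\zeta\lambda(\sD)}\Big)^{1/2}E .
\]
Together these give $\int\phi_{ab}(z_b-V)\D\mu(b)\leq-\deg_\al\cdot(V-\sqrt QE)$ for $a\in\Omega_\al$. The left side is also non-positive. Since $E_0\leq V_0$, \eqref{eq:max} yields
\[
\dot V\leq-\dot\tau\,\big(V-\sqrt Q\,V_0e^{-\tau}\big)_+ .
\]
The function $V_0h(\tau-\frac12\log Q)$ solves the corresponding equation with initial value $V_0$, and the claim follows by comparison.
\end{proof}

A related passage from $L^2$ to $L^\infty$ consensus, under a persistence condition on the degrees, appears in \cite{BPS22}. We will also need a version with forcing.

\begin{lem}[{\bf Forced alignment}]\label{lem:forced}
Let finitely many species evolve by \eqref{eq:lag} with an additional force of size at most $f(t)$. Assume that $\phi_{ab}\geq A_{\al\bet}$ along the paths, where $A$ is a constant connected array \textup{(}for one species, $A_{\al\al}>0$\textup{)}. Then the largest deviation $V(t)$ from the current mean velocity satisfies
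\[
V(t)\leq Ce^{-\nu t}V(0)+C\int_0^te^{-\nu(t-s)}f(s)\D s,
\]
where $C,\nu>0$ depend only on $A$ and the masses.
\end{lem}

\begin{proof}
A single species can be split into two halves, so we assume there are at least two. With $2\nu=\zeta\lambda_2(A)$, the preceding proof gives $\dot E\leq-2\nu E+f$ and $\dot V\leq-2\nu V+CE+2f$. Integrate the two inequalities in turn.
\end{proof}

\section{Heavy links bound the length of particle paths}\label{sec:length}

The energy dissipation is quadratic in the relative velocity, so it does not see pairs which separate slowly. We replace it by a dissipation which is linear in the relative velocity. It comes from a continuum version of the ordered sums of Hendrickx and Tsitsiklis \cite{HTs13}; see \cite{HO16} for related convex Lyapunov functionals. For each coordinate $i$, define the \emph{rank}
\[
s^i_a(t):=\int\sgn\big(v^i_a(t)-v^i_b(t)\big)\D\mu(b),\qquad\sgn0:=0 .
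\]
If $v^i_a\neq v^i_b$, then $s^i_a-s^i_b$ has the sign of $v^i_a-v^i_b$. Its absolute value is at least the mass of the particles whose $i$th velocity component lies in the closed interval between $v_a^i$ and $v_b^i$. By the symmetry of $\phi_{ab}$,
\[
\frac{\mathrm d}{\mathrm dt}\iint|v^i_a-v^i_b|\D\mu\D\mu=2\int s^i_a\dot v^i_a\D\mu=-\iint\phi_{ab}|s^i_a-s^i_b||v^i_a-v^i_b|\D\mu\D\mu
\]
for almost every $t$. Hence
\begin{equation}\label{eq:gini}
\sum_{i=1}^d\int_0^\infty\!\!\iint\phi_{ab}|s^i_a-s^i_b||v^i_a-v^i_b|\D\mu\D\mu\D t\leq2dM^2V_0 .
\end{equation}
The factor $|s^i_a-s^i_b|$ can be arbitrarily small, and we remove it with medians. Let $\bm_\al(t)$ be the vector whose $i$th component is the lowest median of $v^i_a(t)$ over $\Omega_\al$. It is Lipschitz in $t$, as is any quantile of uniformly Lipschitz functions.

\begin{lem}[{\bf Finite length across a heavy link}]\label{lem:length}
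If $\al$ and $\bet$ are joined by a heavy link, then $\int_0^\infty|\bm_\al-\bm_\bet|\D t<\infty$, and $\int_0^\infty|\bv_a-\bm_\bet|\D t<\infty$ for almost every $a\in\Omega_\al$.
\end{lem}

\begin{proof}
Write $\phi=\phi_{\al\bet}$, let $\mu_\al,\mu_\bet$ be the normalized restrictions of $\mu$, and let $|\cdot|_1$ be the $\ell^1$ norm on $\rr^d$. For $a\in\Omega_\al$ and $b\in\Omega_\bet$ set
\[
\ell_a(t)=\int_0^t|\bv_a-\bm_\bet|_1,\qquad\ell_b(t)=\int_0^t|\bv_b-\bm_\al|_1,\qquad q_0(t)=\int_0^t|\bm_\al-\bm_\bet|_1 .
\]
Then $|\bx_a-\bx_b|\leq D_0+\ell_a+\ell_b+q_0$. Let $q_\al(t)=\inf\{r\geq0:\mu_\al(\ell_a(t)>r)\leq\frac18\}$, define $q_\bet$ in the same way, and put $q=\max\{q_0,q_\al,q_\bet\}$. These functions are continuous and non-decreasing, and they vanish at $t=0$.

\step{1}{Removing the ranks} Fix $t$, $i$ and $a\in\Omega_\al$, and suppose that $v^i_a>m^i_\bet$; the opposite case is symmetric. Let $p\leq m^i_\bet$ be a lower quartile of $v^i$ over $\Omega_\bet$, so that
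\[
\mu_\bet(v^i\leq p)\geq\tfrac14,\qquad\mu_\bet(p\leq v^i\leq m^i_\bet)\geq\tfrac14 .
\]
The labels $b\in\Omega_\bet$ with $v^i_b\leq p$ and $\ell_b\leq q$ have $\mu_\bet$-measure at least $\frac18$. For each of them,
\[
|s^i_a-s^i_b|\geq\tfrac14M_\bet,\qquad|v^i_a-v^i_b|\geq|v^i_a-m^i_\bet|,\qquad\phi_{ab}\geq\phi(D_0+\ell_a+2q).
\]
We sum over $i$ and use \eqref{eq:gini} to obtain
\begin{equation}\label{eq:J}
J_\al:=\int_{\Omega_\al}\int_0^\infty\phi(D_0+\ell_a+2q)\,\dot\ell_a\D t\D\mu_\al(a)<\infty .
\end{equation}
The analogous quantity $J_\bet$ is finite as well.

Next, for each $t$ and $i$, a set of labels of $\mu_\al$-measure at least $\frac12$ satisfies $|v^i_a-m^i_\bet|\geq|m^i_\al-m^i_\bet|$. Those among them with $\ell_a\leq q$ have measure at least $\frac38$. Therefore
\begin{equation}\label{eq:J0}
\int_0^\infty\phi(D_0+3q)\,\dot q_0\D t\leq\tfrac83J_\al .
\end{equation}

\step{2}{The quantiles are bounded} For $0<r<q(\infty)$, let $t(r)$ be the first time at which $q=r$. Let $I_0,I_\al,I_\bet$ be the sets of levels $r$ for which $q_0,q_\al,q_\bet$, respectively, equals $r$ at time $t(r)$. These sets cover $(0,q(\infty))$.

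Let $t_a(r)$ be the first time at which $\ell_a=r$. The substitution $r=\ell_a(t)$ turns \eqref{eq:J} into
\[
J_\al=\int_0^\infty\int_{\{\ell_a(\infty)>r\}}\phi\big(D_0+r+2q(t_a(r))\big)\D\mu_\al(a)\D r .
\]
If $r\in I_\al$, then $\mu_\al\big(\ell_a(t(r))\geq r\big)\geq\frac18$. Each of these labels has $t_a(r)\leq t(r)$, hence $q(t_a(r))\leq r$. Since $\mu_\al(\ell_a(\infty)=r)=0$ for all but countably many $r$, we get
\[
\int_{I_\al}\phi(D_0+3r)\D r\leq8J_\al .
\]
The same holds for $\bet$. The substitution $r=q_0(t)$ in \eqref{eq:J0} gives, in the same way, $\int_{I_0}\phi(D_0+3r)\D r\leq\frac83J_\al$. Thus $\int_0^{q(\infty)}\phi(D_0+3r)\D r<\infty$. Since the link is heavy, $q(\infty)<\infty$, which proves the first claim.

\step{3}{Individual paths} By \eqref{eq:J}, $\int_0^{\ell_a(\infty)}\phi(D_0+r+2q(\infty))\D r<\infty$ for almost every $a\in\Omega_\al$. Hence $\ell_a(\infty)<\infty$.
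\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}(a)]
Let $\bm$ be the median of one fixed species. Every species is joined to it by a finite path of heavy links, so Lemma \ref{lem:length} gives
\begin{equation}\label{eq:finite}
\int_0^\infty|\bv_a(t)-\bm(t)|\D t<\infty\qquad\text{for almost every }a\in\Omega .
\end{equation}
This proves the statement about pairs. The integrand in \eqref{eq:finite} is Lipschitz in $t$, so it tends to zero. By dominated convergence, $ME^2\leq\int|\bv_a-\bm|^2\D\mu\to0$.
\end{proof}

\section{Uniform flocking}\label{sec:uniform}

\subsection{The logarithmic criterion}
As in Ha and Liu \cite{HL09}, we measure the growth of the diameter through the integral of the communication strength.

\begin{proof}[Proof of Theorem \ref{thm:log}]
Set $\sD(t)=D_0+2\int_0^tV\geq D(t)$ and $Q=Q(R)$. As long as $\sD\leq R$, Lemma \ref{lem:decay} gives
\[
\zeta\int_{D_0}^{\sD(t)}\lambda(r)\D r=2\int_0^tV\dot\tau\D s\leq2V_0\int_0^\infty h\big(\tau-\tfrac12\log Q\big)\D\tau=(4+\log Q)V_0 .
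\]
By \eqref{eq:crit}, $\sD$ never reaches $R$. Lemma \ref{lem:decay} with $\sD\equiv R$ then gives \eqref{eq:rates}.

In cases (i) and (ii), $\lambda$ is positive because it is non-increasing and non-integrable. In case (i), $Q$ is bounded, so \eqref{eq:crit} holds for large $R$. In case (ii), suppose that \eqref{eq:crit} fails for all $R>D_0$; in particular $V_0>0$. Since $Q(R)\leq MC_\phi/(\zeta\lambda(R))$, we find
\[
\Lambda'(R)\,e^{\zeta\Lambda(R)/V_0}\leq C\qquad\text{for almost every }R>D_0 .
\]
Integration gives $\Lambda(R)\leq(V_0/\zeta)\log R+O(1)$, which contradicts (ii).
\end{proof}

\subsection{One-dimensional dynamics}
Here we use the first-order reduction of one-dimensional alignment \cite{HKPZ19}, which was applied to finitely many agents on a graph in \cite{HLZ20}.

\begin{proof}[Proof of Theorem \ref{thm:1D}]
Extend the entries of $\Psi$ as odd functions, write $\Psi_{ab}=\Psi_{\al\bet}$ for $a\in\Omega_\al$, $b\in\Omega_\bet$, and set $P_a=\int\Psi_{ab}(x_a-x_b)\D\mu(b)$. By \eqref{eq:lag}, $v_a+P_a$ is constant in time. Hence $|P_a|\leq C_0:=1+KD_0+2V_0$. Choose $R$ with $\zeta\lambda_2(\Psi(R))\geq4C_0$. Fix a time, let $s_0$ be a median of the positions, and put $n(s)=\mu(x_a>s)$.

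\step{1}{The mass decays geometrically} For $s\geq s_0$ let $f_a=\min\{1,(x_a-s)_+/R\}$. By concavity, $\Psi_{ab}(|x_a-x_b|)\geq\Psi_{ab}(R)|f_a-f_b|$. Since $f$ vanishes on at least half of the mass, $\int|f-\overline f|^2\geq\frac12\int f^2$. So \eqref{eq:poincare} yields
\[
C_0n(s)\geq\int f_aP_a\D\mu=\frac12\iint\Psi_{ab}(|x_a-x_b|)|f_a-f_b|\D\mu\D\mu\geq2C_0\int f^2\D\mu\geq2C_0n(s+R).
\]
Thus $n(s_0+jR)\leq2^{-j}M$ for all integers $j\geq0$.

\step{2}{The edge carries a definite mass} Let $x_+=\sup_ax_a$. Pick $a\in\Omega_\al$ with $x_a>x_+-\eps$, where $\eps<R$ and $K\eps\leq C_0$. Particles with $x_b\leq x_+-2R$ contribute at least $\Psi_{ab}(R)$ to the integrand of $P_a$, and all others at least $-\eps\phi_{\al\bet}(0)$. By the degree bound in \eqref{eq:poincare},
\[
C_0\geq P_a\geq4C_0-C_\phi R\,n(x_+-2R)-C_0 .
\]
Hence $n(x_+-2R)\geq2C_0/(C_\phi R)$. Together with Step \#1, this bounds $x_+-s_0$ independently of time. The left edge is treated in the same way, so $D(t)\leq D_\infty<\infty$.

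\step{3}{Exponential decay} For every $R$ we have $\Psi(R)\leq D_\infty\Phi(0)+R\,\Phi(D_\infty)$ entrywise. It follows that $\lambda_2(\Psi(R))\leq2KD_\infty+R\lambda(D_\infty)$, and therefore $\lambda(D_\infty)>0$. Lemma \ref{lem:decay} with $\sD\equiv D_\infty$ completes the proof.
\end{proof}

\subsection{Finitely many species}
\begin{proof}[Proof of Theorem \ref{thm:heavy}(b)]
The heavy graph is finite and connected, and heavy kernels never vanish. So $\lambda(R)>0$ for all $R$, and $\lambda_2(\Psi(R))\to\infty$. The case $d=1$ is therefore contained in Theorem \ref{thm:1D}.

Now assume \eqref{eq:degree} and denote its integrand by $\omega(r)$. By Lemma \ref{lem:decay}, it suffices to bound the diameter. Choose sets $G_\bet\subset\Omega_\bet$ with $\mu(G_\bet)\geq M_\bet/2$ on which the integral in \eqref{eq:finite} is bounded. Then
\[
g(t):=\max_\bet\frac1{\mu(G_\bet)}\int_{G_\bet}|\bv_b-\bm|\D\mu(b)
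\]
is integrable on $[0,\infty)$. Let $Z_i^+\geq m^i\geq Z_i^-$ be the supremum and infimum of $v^i_a$ over $\Omega$. Put $W=\sum_i(Z_i^+-Z_i^-)$ and $\sD(t)=D_0+\int_0^tW\geq D(t)$. For $a\in\Omega_\al$,
\[
\int\phi_{ab}(v^i_b-Z^+_i)\D\mu(b)\leq\sum_\bet\phi_{\al\bet}(\sD)\mu(G_\bet)(m^i+g-Z_i^+)\leq-\tfrac12\omega(\sD)(Z_i^+-m^i)+Kg .
\]
We apply \eqref{eq:max}, argue likewise for $-Z_i^-$, and sum over $i$. This gives $\dot W\leq-\frac12\omega(\sD)W+2dKg$, so
\[
W(t)+\frac12\int_{D_0}^{\sD(t)}\omega(r)\D r\leq W(0)+2dK\int_0^\infty g\D t .
\]
By \eqref{eq:degree}, $\sD$ is bounded.
\end{proof}

\section{A disconnected heavy graph --- solutions which do not flock}\label{sec:necessity}

\begin{proof}[Proof of Theorem \ref{thm:heavy}(c)]
Number the components of the heavy graph by $n=1,2,\ldots$. Call a component \emph{loose} if it is a single species with $\phi_{\al\al}\equiv0$. Choose $r_0\leq1$ so that, in every other component, the kernels evaluated at $r_0$ form a connected array in the sense of Lemma \ref{lem:forced}.

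Distribute each species of the $n$th component uniformly on the ball of radius $r_0/4$ centered at $nR\be_1$. Give it the velocity $10n\be_1$, or $10n\be_1+(\bx-nR\be_1)$ if the component is loose. The system \eqref{eq:lag} has a global solution by Picard iteration and the maximum principle. Below, $o(1)$ refers to $R\to\infty$ and is uniform in time.

\step{1}{The components separate} Suppose that on some interval $[0,T]$ all velocities in the $n$th component are within $1$ of $10n\be_1$, and that the non-loose components have diameter at most $r_0$. For particles in different components, the relative position and the relative velocity each make an angle at most $\arcsin\frac15$ with the same vector $\pm\be_1$. So their distance $r(t)$ satisfies $\dot r\geq7$ and $r\geq R/2+7t$. The kernel $\phi$ joining them is monotone and integrable, hence so is $\phi(R/2+7t)$, and $\int^\infty r|\phi'(r)|\D r<\infty$. Consequently
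\begin{equation}\label{eq:cross}
\int_0^T\phi(R/2+7t)\D t+\int_0^T(1+t)|\phi'(r(t))|\D t=o(1).
\end{equation}
Thus each component is subject to an external force with integral $o(1)$. By \eqref{eq:max}, its velocities stay within $\frac14+o(1)$ of $10n\be_1$. By Lemma \ref{lem:forced}, the velocity spread of a non-loose component has time integral $o(1)$, so its diameter is at most $r_0/2+o(1)$. By continuity, these bounds hold for all time when $R$ is large. In particular, $E(t)\not\to0$.

\step{2}{The solution is strong} The Jacobian $Y=\partial\bx_a/\partial a$ satisfies
\[
\ddot Y=-k\dot Y+BY,\qquad k=\int\phi_{ab}\D\mu(b),\qquad|B|\leq\int|\phi'_{ab}||\bv_b-\bv_a|\D\mu(b).
\]
In a non-loose component, $k\geq k_0>0$, $\int_0^\infty|B|=o(1)$, $Y(0)=I$ and $\dot Y(0)=0$. Then $\int_0^t|\dot Y|\leq k_0^{-1}\int_0^t|B||Y|$, so $Y=I+o(1)$ and $\dot Y=o(1)$. In a loose component, $\int_0^\infty\big(k+(1+t)|B|\big)=o(1)$ by \eqref{eq:cross}, and $Y(0)=\dot Y(0)=I$. Then $\dot Y=I+o(1)$ and $Y=(1+t)(I+o(1))$. In both cases the flow map is bi-Lipschitz on the initial ball and the velocity is Lipschitz.
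\end{proof}

\section{Infinitely many species --- a relay which escapes}\label{sec:counter}

In this section we prove Theorem \ref{thm:counter}. The crowd consists of a heavy core and of ever lighter generations. The $k$th generation is a chain of about $\log R_k$ species, whose head is tied to the core. The slowdown takes a long time to travel along the chain. Meanwhile the last member of the chain, the \emph{tug}, tows all later generations out of the range $\sim R_k$ of the core and releases them with almost no loss of speed. It then veers sideways, so that it does not meet them again when it comes to rest. This last move is impossible in one dimension.

\subsection{The species and their kernels}
Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $[0,\frac12]$, $\chi=0$ on $[\frac32,\infty)$ and $\int_0^\infty\chi=1$. The scales $R_1\ll R_2\ll\cdots$ will be chosen successively. Set
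\begin{gather*}
\delta_k=\frac{2^{-k}}{100},\qquad N_k=\lfloor10^{-3}\log R_k\rfloor,\qquad L_k=100N_k,\\
\gamma_k=\frac{N_k}{40R_k},\qquad r_k=\frac{\delta_kR_k}{100},\qquad\kappa_k=\frac{\gamma_kR_k-\delta_k}{r_k}.
\end{gather*}
The \emph{core} is one species of mass $1$. The $k$th \emph{generation} consists of the species $(k,j,\sigma)$, where $1\leq j\leq L_k$ and $\sigma\in\{+,-\}^2$. Their masses are $4^{-j}R_k^{-1/4}\geq R_k^{-1/2}$. Initially all species are uniformly distributed on the unit ball. The core is at rest, and $(k,j,\sigma)$ has velocity $\sigma_1\be_1+\sigma_2\be_2$.

We say that $\al$ \emph{follows} $\bet$ at rate $\omega(r)$ if $\omega(r)/M_\bet$ is added to $\phi_{\al\bet}=\phi_{\bet\al}$. The reaction on $\bet$ then has rate $\omega(r)M_\al/M_\bet$. Every species follows itself at rate $1$. The remaining links are introduced in stages; those of stage $k$ are as follows.
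\begin{enumerate}[(L1)]
\item $(k,j,\sigma)$ follows $(k,j-1,\sigma)$ at the constant rate $\gamma_k$, where $(k,0,\sigma)$ means the core.
\item $(k,L_k-N_k,\sigma_1+)$ follows $(k,L_k-N_k,\sigma_1-)$ at the constant rate $\gamma_k$.
\item Every species of a later generation follows the core at rate $\gamma_k\chi(r/R_k)$.
\item Every species of a later generation with signs $\sigma$ follows the tug $(k,L_k,\sigma)$ at rate $\kappa_k\chi(r/r_k)$.
\end{enumerate}
We take the $R_k$ so large that $M\leq2$, that $\gamma_k$ decreases, and that the kernels of stage $k$ have $C^1$ norm at most $2^{-k}/100$. Then \eqref{eq:bounds} holds, and \eqref{eq:lag} has a unique global solution with speeds at most $\sqrt2$. This solution is symmetric under the reflection of each coordinate. In particular $\ubar=0$, and the mean velocity of the core vanishes. The links (L1) make the heavy graph connected.

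\begin{lem}[{\bf Connectivity and regularity}]\label{lem:conn}
We have $\Lambda(R_k)\geq N_k/320$ for all $k$, and the solution is strong.
\end{lem}

\begin{proof}
Let $r\leq R_k/2$. Define the parent $p(\al)$ of a species $\al$ to be its predecessor in (L1) if its generation is at most $k$, and to be the core otherwise. Each species other than the core follows its parent at a rate at least $\gamma_k$. Let $y$ vanish on the core, and let $\|\cdot\|$ be the mass-weighted $\ell^2$ norm. Every parent other than the core has one child, with a quarter of its mass, so $\|y\circ p\|\leq\frac12\|y\|$. Hence
\[
\frac12\sum_{\al,\bet}\phi_{\al\bet}(r)|y_\al-y_\bet|^2M_\al M_\bet\geq\gamma_k\|y-y\circ p\|^2\geq\frac{\gamma_k}4\|y\|^2\geq\frac{\gamma_k}4\|y-\overline y\|^2 .
\]
Thus $\lambda\geq\gamma_k/4$ on $[0,R_k/2]$, which is the first claim.

For the second we use a threshold argument as in \cite{TT14}. Let $\by=\bx_a-\bx_{a'}$ for two particles of the same species. Then
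\[
\ddot\by=-\Big(\int\phi_{ab}\D\mu(b)\Big)\dot\by+\int(\phi_{ab}-\phi_{a'b})(\bv_b-\bv_{a'})\D\mu(b).
\]
The damping coefficient is at least $1$. The self-interaction kernel is constant, so the last term is at most $\frac18|\by|$ in size. The ratio $z=|\dot\by|/|\by|$ therefore satisfies $\dot z\leq z^2-z+\frac18$ with $z(0)=0$, and stays below $\frac14$. So the flow is bi-Lipschitz and the velocity is Lipschitz on each species.
\end{proof}

\subsection{The relay}
Let $\mathcal S_k$ be the truncated system which consists of the core, the first $k$ generations and four massless \emph{probes}, one for each $\sigma$. The probes stand for the later generations. They have the same initial data and unit self-alignment rate, and they obey (L3) and (L4) for the stages $1,\ldots,k$. They exert no force on the massive particles. By symmetry it suffices to follow $\sigma=++$. Put $R_0=1$ and $\eta_k=\frac1{20}-\frac{2^{-k}}{40}$.

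\begin{lem}[{\bf The probe escapes}]\label{lem:relay}
The scales $R_k$ can be chosen successively, each as large as we please, so that for some time $t_k$ the system $\mathcal S_k$ satisfies
\begin{equation}\label{eq:Hk}
\sup_{\rm massive}|\bv|<\frac14,\qquad\sup_{\rm probe}|\bv-\be_1-\be_2|<\eta_k,\qquad\inf_{\rm probe}x^1-\sup_{\rm massive}x^1>2R_k .
\end{equation}
\end{lem}

\begin{proof}
For $k=0$ take $t_0=10$. Assume \eqref{eq:Hk} for $k-1$. By the maximum principle these bounds persist in $\mathcal S_{k-1}$ for all $t\geq t_{k-1}$. So the probe remains out of range of all its links, and its mean velocity is a constant $\bw=w^1\be_1+w^2\be_2$ with $|\bw-\be_1-\be_2|<\eta_{k-1}$.

We now consider $\mathcal S_k$, drop the index $k$ from the parameters, and let $R\to\infty$. Set $t_k=10^5R$ and $\eps=R^{-1/1000}$. Implicit constants may depend on $k$ and $\mathcal S_{k-1}$, but not on $R$. The new rates $\gamma,\kappa$ are $O(R^{-1}\log R)$, and the new masses add up to $O(\eps)$. Particles of the core and of generations $<k$ are called \emph{old}. Those of generation $k$ and of the probes are called \emph{new}.

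\step{1}{Old and new particles decouple} On any fixed time interval, Gronwall's inequality shows that the old particles stay within $O(\eps)$ of their positions and velocities in $\mathcal S_{k-1}$, and the new ones within $O(\eps)$ of those of the probes of $\mathcal S_{k-1}$. The old crowd has zero mean velocity by symmetry. It is connected by constant kernels and is subject to an external force $O(\eps)$. By Lemma \ref{lem:forced},
\begin{equation}\label{eq:old}
|\bv_a(t)|=O(e^{-\nu t}+\eps),\qquad|\bx_a(t)|=O(1+\eps t)\qquad\text{for old particles.}
\end{equation}
These two facts show that the old speeds are below $\frac14$ for all $t\geq t_{k-1}$.

We claim that during $[t_{k-1},t_k]$ the new particles are out of range of their links of stages $<k$. As long as this holds, the new particles with $\sigma_1=+$ interact only with each other and with the core, the latter at a rate at most $\gamma$. By \eqref{eq:max} and \eqref{eq:old} they satisfy
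\[
v^1\geq0.9e^{-\gamma t}-O(\eps\log R).
\]
Since $0.9/e>0.33$, their lead over the old particles in the $x^1$ direction grows at a rate at least $0.07$ until time $1/\gamma$. Afterwards it decreases by at most $O(\eps R\log R)=o(1/\gamma)$. The lead therefore stays above $2R_{k-1}$, which proves the claim.

It follows that after $t_{k-1}$ a new species feels, besides its own alignment, only forces of size $O(\eps)$. Up to time $t_k$, its velocities are therefore within $O(e^{-t}+\eps)$ of their mean, and its positions within $O(\eps R)$ of their mean.

\step{2}{The motion of the tug} The links (L1) and (L2) are constant. Hence on $[t_{k-1},t_k]$ the mean velocities $\bu_j$ of the species $(k,j,++)$ solve
\[
\dot\bu_j=\gamma(\bu_{j-1}-\bu_j)+\frac\gamma4(\bu_{j+1}-\bu_j)\mathbf 1_{j<L}-2\gamma u_j^2\,\be_2\,\mathbf 1_{j=L-N},\qquad\bu_0=0,
\]
where $u^2_j$ is the second component, and $\bu_j(t_{k-1})=\bw+O(\eps)$. We read this as the backward equation of a random walk, as in \cite{Cot22}. The walk steps down at rate $\gamma$, steps up at rate $\gamma/4$ except from $L$, and dies at $0$. Let $f_j(t)$ be its survival probability when started from $j$. Let $g_j(t)\leq f_j(t)$ be the survival probability when it is also killed at rate $2\gamma$ at the site $L-N$. By the maximum principle,
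\begin{equation}\label{eq:chain}
\bu_j=w^1f_j\be_1+w^2g_j\be_2+O(\eps).
\end{equation}

The number of down steps by time $t$ is dominated by a Poisson variable of mean $\gamma t$. A Poisson variable of mean $n/10$ is at least $n$ with probability at most $(e/10)^n\leq e^{-n}$. Since $4R\gamma=N/10$ and $400R\gamma=L/10$,
\begin{equation}\label{eq:early}
g_L=1-O(\eps)\ \text{ on }[0,4R],\qquad f_L=1-O(\eps)\ \text{ on }[0,400R].
\end{equation}
The downward drift of the walk is at least $3\gamma/4$. Its mean lifetime is therefore at most $4L/(3\gamma)$, that is,
\begin{equation}\label{eq:late}
\int_0^\infty f_j\D t\leq6000R,\qquad f_j(t_k)\leq0.06 .
\end{equation}
For the same reason, the mean time needed to go from $L$ to $L-N$ and complete one holding period there is at most $2N/\gamma=80R$. Independently of this time, the holding period ends in killing with probability $\frac8{13}>\frac12$. By Markov's inequality, $g_L\leq\frac34$ for $t\geq160R$. Together with \eqref{eq:early} this gives
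\begin{equation}\label{eq:veer}
\int_0^t(f_L-g_L)\D s\geq50R\qquad\text{for }t\geq400R .
\end{equation}

\step{3}{Towing and release} Let $\bX$ and $\bU=\dot\bX$ be the mean position and velocity of the probe. By Step \#1, \eqref{eq:chain} and \eqref{eq:early}, on $[t_{k-1},4R]$,
\[
\dot\bU=\kappa\chi\Big(\frac{|\bw t-\bX|}r\Big)(\bw-\bU)-\gamma\chi\Big(\frac{|\bX|}R\Big)\bU+\mathbf F,\qquad\int_{t_{k-1}}^{4R}|\mathbf F|\D t=O(\eps\log R).
\]
Here we used that a position error $O(\eps R)$ changes each rate by $O(\eps R^{-1}\log R)$. Write $\bw=s\be$ with $|\be|=1$, so that $1.3<s<1.5$. The component of $\bU$ orthogonal to $\be$ is damped, so it is $O(\eps\log R)$. We may therefore replace $\bX$ by $\xi\be$, where $\xi=\bX\cdot\be$, at the cost of an error with integral $O(\eps\log^2R)=o(1)$.

The resulting equation is an exact derivative. Let $y=st-\xi$ be the lag behind the tug, and let $H(z)=\int_0^z\chi(|z'|)\D z'$. Then $H$ is odd, $|H|\leq1$, and $H=1$ on $[\frac32,\infty)$. Since $\kappa r=\gamma R-\delta$, integration gives
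\begin{equation}\label{eq:lagy}
\dot y=\gamma R\,H(\xi/R)-(\gamma R-\delta)H(y/r)+o(1).
\end{equation}
If $y\geq3r/2$, then $\dot y\leq2\delta$. Hence $y\leq2r+2\delta t$, and so $\xi\geq2R$ on $[2R,4R]$. If $y\leq0$, then $\xi\geq0$ and $\dot y\geq-o(1)$. Hence $y\geq-o(R)$. On $[2R,3R]$, \eqref{eq:lagy} now gives $\dot y\geq\delta-o(1)$. At time $3R$ we thus have $y\geq\delta R/2=50r$. Both terms $H$ in \eqref{eq:lagy} then equal $1$, and we conclude that
\begin{equation}\label{eq:release}
\bU(3R)=\bw-\delta\be+o(1),\qquad\bX(3R)=(3Rs-y)\be+o(R),\qquad\tfrac12\delta R\leq y\leq7\delta R .
\end{equation}

\step{4}{The probe is not caught again} As long as the probe is out of range of the core and of the tug, $\bU$ is constant. Then, on $[3R,t_k]$,
\[
\bX(t)=\big(st-y(3R)-\delta(t-3R)\big)\be+o(R).
\]
So the probe stays at distance at least $2R$ from the core. For $t\leq400R$, the first coordinate of the tug is $w^1t+o(R)$, by \eqref{eq:chain} and \eqref{eq:early}. It exceeds that of the probe by at least $\delta R/4=25r$. For $400R\leq t\leq t_k$, the distance of the tug from the line $\rr\be$ is, by \eqref{eq:chain} and \eqref{eq:veer},
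\[
\frac{w^1w^2}{s}\int_0^t(f_L-g_L)\D t'+o(R)\geq25R,
\]
whereas the probe is within $o(R)$ of that line. Hence the probe remains out of range up to time $t_k$.

At time $t_k$, \eqref{eq:old}, \eqref{eq:chain} and \eqref{eq:late} show that all massive particles have speed below $0.1$ and lie within $10^4R$ of the origin. The particles of the probe have $x^1\geq9\cdot10^4R$ and velocity $\bw-\delta\be+o(1)$. Since $\eta_{k-1}+\delta_k<\eta_k$, \eqref{eq:Hk} holds for all large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Compare the full system with $\mathcal S_k$, matching each species of a generation $>k$ with the probe of the same signs. All rates and their derivatives are uniformly bounded. By Gronwall's inequality, positions and velocities in the two systems differ on $[0,t]$ by at most
\[
Ce^{Ct}\sum_{j>k}\big(\gamma_j+\kappa_j+R_j^{-1/4}\big),
\]
where $C$ is an absolute constant. When choosing $R_j$ in Lemma \ref{lem:relay}, we require in addition that $Ce^{Ct_{j-1}}(\gamma_j+\kappa_j+R_j^{-1/4})\leq2^{-j}/10$. The difference at time $t_k$ is then at most $\frac1{10}$.

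By \eqref{eq:Hk}, at time $t_k$ the species $(k+1,1,++)$ has speed at least $1$ and lies at distance at least $R_k$ from the core. Hence $D(t_k)\geq R_k\to\infty$. Since $V$ is non-increasing and $t_k\to\infty$, we have $V(t)\geq1$ for all $t$. Finally, by Lemma \ref{lem:conn} the solution is strong and $\limsup_{R\to\infty}\Lambda(R)/\log R>0$.
\end{proof}

\end{document}
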